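\documentclass[aps,prd,onecolumn,nofootinbib,amsmath,amssymb]{revtex4-2}
\usepackage{bm,mathrsfs,amsthm}
\renewcommand{\vec}[1]{\boldsymbol{#1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\avg}[1]{\left\langle #1 \right\rangle}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}

\begin{document}

\title{Hamiltonian normal forms for spinning binaries at all post-Newtonian orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Lie series treatment of the post-Newtonian (PN) two-body problem to eccentric binaries with two arbitrarily oriented spins and arbitrary spin-induced multipoles. Their local conservative dynamics was known to be perturbatively integrable through 2.5PN order. We prove that it is so at every order and for every mass ratio: it differs from a Liouville-integrable system by a residual of size $\exp(-\gamma/\sqrt{\eps})$, where $\eps\sim v/c$. We also construct the normal form and its generators to any order, as finite expressions that are exact in the eccentricity. This construction covers all masses below 5PN, and all but finitely many mass ratios at each higher order. For unequal masses it solves the motion in elementary functions. As an application we derive the 3PN normal form of a precessing binary and its Carter-like constant.
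\end{abstract}

\maketitle

\section{Introduction}

Models of gravitational waves from inspiralling compact binaries are built upon solutions of the conservative two-body dynamics. In the PN approximation this dynamics is encoded in a matter-only Hamiltonian, known to high order in the Arnowitt--Deser--Misner (ADM) formalism \cite{SJ}. When the spins vanish or are aligned with the orbit, rotational symmetry makes the local dynamics integrable, and orbits or frequencies are available up to 4PN \cite{DD,Cho22,TS26}. Aykroyd, Bourgoin and Le Poncin-Lafitte \cite{ABL} formulated the spinless problem in terms of Lie series, obtaining both the secular and the oscillatory motion, explicitly at 2PN. Their method has since been extended to radiation reaction \cite{ABL2}.

Misaligned spins raise the number of degrees of freedom to five, while symmetry supplies only three commuting integrals. The problem is still integrable at 1.5PN \cite{Damour01,ChoLee}, and Lie methods have been applied to its spin-orbit sector \cite{TSS,TS14}. Chaotic orbits were found numerically at 2PN \cite{Levin,HB}. Nevertheless, Tanay, Stein and G\'alvez Ghersi \cite{TSG} showed that black-hole binaries are integrable at that order in the perturbative sense, and a solution based on orbit averaging was given in \cite{CTB}. Related conservation laws have been studied for black-hole scattering \cite{ABGZ}. To our knowledge, the strongest result for bound binaries is due to Podr\'apsk\'y and Witzany \cite{PW}, who separated the Hamilton--Jacobi equation through 2.5PN for arbitrary quadrupoles. They leave open whether integrability fails at a higher order, possibly already at 3PN.

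In this work we show that it fails at no order of the local conservative dynamics. The reason is that the periapsis and the two spins precess at rates whose leading-order ratios depend on the masses alone. The small divisors are therefore constant over phase space, up to a common factor, and at most one independent combination of them can vanish. In Sec.~\ref{sec:framework} we use this to construct a closed-form normal form at any order (Theorem~\ref{thm:closed}), and to bound the residual at the optimal order for all masses (Theorem~\ref{thm:exp}). In Sec.~\ref{sec:ADM} we carry out the construction at 3PN, the first order at which the averaged dynamics couples the spins to the direction of the periapsis.

Our tools come from celestial mechanics. The closed-form construction adapts Deprit's elimination of the parallax \cite{Deprit81} and the elimination of the perigee \cite{AC,Lara}. The momenta $L,K,J$ below are those of Deprit's nodal chain \cite{Deprit83}. They were applied to spinning binaries in \cite{PW}, which we also follow in retaining the relative azimuth of the spins when the masses are comparable. The residual estimate combines Neishtadt's one-phase averaging \cite{Neishtadt} with Lochak's approximation by periodic flows \cite{Lochak}. That a normal form with a single resonance is integrable is classical \cite{AKN}.

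\paragraph*{Notation and conventions.}
We set $m=m_1+m_2$, $X_a=m_a/m$, $\nu=X_1X_2$ and $\mu=m\nu$. In the centre-of-mass frame, we divide the separation $\vec r$ and the time by $Gm$, the momentum $\vec p$ and the energy by $\mu$, and the spins $\vec S_a$ by $Gm\mu$. Light symbols denote the norms of bold vectors, and a dagger denotes complex conjugation. We write $u=1/r$, $\vec n=u\vec r$, $p_r=\vec n\cdot\vec p$, and
\begin{equation}
\vec L=\vec r\times\vec p,\qquad \vec K=\vec L+\vec S_1,\qquad \vec J=\vec K+\vec S_2,\qquad
\HH_0=\frac{p^2}{2}-u=-\frac1{2\Lambda^2}.
\end{equation}
Our $L$ and $\Lambda$ are called $J$ and $L$ in \cite{ABL}. The Poisson bracket is
\begin{equation}
\{f,g\}=\frac{\partial f}{\partial\vec r}\cdot\frac{\partial g}{\partial\vec p}-\frac{\partial f}{\partial\vec p}\cdot\frac{\partial g}{\partial\vec r}
+\sum_a\vec S_a\cdot\Big(\frac{\partial f}{\partial\vec S_a}\times\frac{\partial g}{\partial\vec S_a}\Big).
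\label{eq:PB}
\end{equation}
The flow of $g$ is $\Phi^g_t$, and its Lie transform is
$\mathcal T_g f=f\circ\Phi_1^g=f+\{f,g\}+\frac12\{\{f,g\},g\}+\dots$
At fixed $S_1,S_2\neq0$, a system is \emph{integrable} if it has five integrals in involution which are independent almost everywhere.

\section{Perturbative framework for spinning binaries}
\label{sec:framework}

We use $\eps=1/c$ as the bookkeeping parameter. Compact bodies have $S_a=\mathcal O(\eps)$, so we assign \emph{weight} one both to $1/c$ and to each spin component. Weight $w$ then corresponds to $(w/2)$PN order. All estimates refer to a compact domain of bound orbits
\begin{equation}
\mathscr D=\{\Lambda_{\min}\le\Lambda\le\Lambda_{\max},\quad L\ge L_{\min}>0,\quad S_a\le s\,\eps\},
\end{equation}
whose four constants are arbitrary but fixed. It includes circular orbits and aligned spins.

We consider Hamiltonians $\HH=\HH_0+\sum_{w\ge2}\HH_w$, with $\HH_w$ of weight $w$, under three assumptions.
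\begin{enumerate}
\item[(A1)] Each $\HH_w$ is a polynomial in $c^{-2},u,\vec n,\vec p,\vec S_1,\vec S_2$, divisible by $c^{-2}$. It is invariant under rotations and under the parity map $(\vec r,\vec p)\to(-\vec r,-\vec p)$.
\item[(A2)] Terms without spin are even in $\vec p$, and terms with spin contain a factor $u^2$.
\item[(A3)] The first two perturbations are those of general relativity \cite{SJ,BO}:
\end{enumerate}
\begin{subequations}\label{eq:H23}
\begin{align}
c^2\HH_2&=\tfrac12(3\nu-1)\HH_0^2+(\nu-4)\HH_0u-\big(3+\tfrac\nu2\big)u^2+\tfrac\nu2L^2u^3,\\
c^2\HH_3&=u^3\,\vec L\cdot(\alpha_1\vec S_1+\alpha_2\vec S_2),\qquad
\alpha_1=2\nu+\tfrac32X_2^2,\quad \alpha_2=2\nu+\tfrac32X_1^2 .
\end{align}
\end{subequations}
Here the momenta have been eliminated through
\begin{equation}
p^2=2\HH_0+2u,\qquad p_r^2=2\HH_0+2u-L^2u^2 .
\label{eq:subs}
\end{equation}
The conservative ADM Hamiltonian with canonical spins has this form through 3.5PN, for any values of the multipole constants. So do its local, logarithm-free terms at higher orders.

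\subsection{Keplerian parametrisation of orbit and spins}

Let $\vec\ell=\vec L/L$ and $\vec\lambda=\vec\ell\times\vec n$, so that $\vec p=p_r\vec n+p_t\vec\lambda$ with $p_t=Lu$. We describe rotational scalars by $L$ and
\begin{equation}
z=L^2u-1+\ii Lp_r,\qquad \sigma_a=\vec S_a\cdot\vec\ell,\qquad \zeta_a=\vec S_a\cdot(\vec n+\ii\vec\lambda).
\end{equation}
In terms of the osculating eccentricity and true anomaly, $z=e\,\ee^{\ii v}$. In particular $|z|^2=1+2\HH_0L^2$.

Let $\mathscr A$ be the algebra of real polynomials in $c^{-2},L^{\pm1},z,z^\dag,\sigma_a,\zeta_a,\zeta_a^\dag$ whose total degree in the $\zeta_a,\zeta_a^\dag$ is even. Equivalently, as one sees in the frame $(\vec n,\vec\lambda,\vec\ell)$, these are the parity-even scalar polynomials in $c^{-2},u,p_r,1/L,\vec n,\vec L,\vec S_a$. The brackets of the latter variables are again polynomial, so $\mathscr A$ is closed under \eqref{eq:PB}. We shall use
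\begin{equation}
\{u,p_r\}=-u^2,\qquad \{\zeta_a,L\}=-\ii\zeta_a,\qquad\{\sigma_a,L\}=0,\qquad
\{\zeta_a,\sigma_b\}=\ii\delta_{ab}\zeta_a+\mathcal O(S^2),
\label{eq:table}
\end{equation}
and the fact that $u$ and $p_r$ commute with $\vec n,\vec L,\vec S_a$. The bracket of two terms of weights $w$ and $w'$ has an orbital part of weight $w+w'$ and a spin part of weight $w+w'-1$. The spin part is absent unless both terms contain spins.

The Kepler flow advances $v$ and turns $\vec n$ about $\vec\ell$, both at the rate $Lu^2$. Hence, on $\mathscr A$,
\begin{equation}
\{f,\HH_0\}=Lu^2Df,\qquad Dz=\ii z,\quad D\zeta_a=-\ii\zeta_a,\quad DL=D\sigma_a=0 .
\label{eq:D}
\end{equation}
For a monomial $Z$, let $k_0$ be its degree in $z$ minus its degree in $z^\dag$, and define $k_1,k_2$ likewise from $\zeta_1,\zeta_2$. Then $DZ=\ii(k_0-k_1-k_2)Z$, and $k_1+k_2$ is even. We denote by $\avg f$ the part of $f$ with $k_0=k_1+k_2$. This is its average over the true anomaly.

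The functions $\Lambda,L,K,J$ commute with each other and have $2\pi$-periodic flows. The flow of $\Lambda$ advances the mean anomaly. Those of $L$, $K$ and $J$ rigidly rotate, respectively, $(\vec r,\vec p)$ about $\vec L$, $(\vec r,\vec p,\vec S_1)$ about $\vec K$, and all vectors about $\vec J$. By the binomial series,
\begin{equation}
I_1\equiv K-L=\sigma_1+\mathcal O(S^2),\qquad I_2\equiv J-K=\sigma_2+\mathcal O(S^2),
\label{eq:I}
\end{equation}
and every term of these expansions belongs to $\mathscr A$.

\subsection{Homologic equations}

Averaging over time would bring the equation of the centre into the generators, and from there into the later brackets. We avoid it by keeping a factor $u^2$ in the normal form. The perturbations and the generators are taken in the spaces
\begin{equation}
\mathscr M=\big\{c^{-2}\big[\phi(\HH_0)+u\,\psi(\HH_0)+u^2Q\big]\big\},\qquad
\mathscr G=\big\{rp_r\,\psi(\HH_0)+Q\big\},
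\end{equation}
where $Q\in\mathscr A$, and $\phi,\psi$ are polynomials with coefficients in $\mathbb R[c^{-2}]$. By (A1), (A2) and \eqref{eq:subs}, each $\HH_w$ lies in $\mathscr M$.

These spaces satisfy
\begin{equation}
\{\mathscr M,\mathscr G\}\subset\mathscr M .
\label{eq:closure}
\end{equation}
Indeed, for $g\in\mathscr A$ both $\{\HH_0,g\}=-Lu^2Dg$ and $\{u,g\}=-u^2\partial g/\partial p_r$ lie in $u^2\mathscr A$, and the Leibniz rule gives the claim. For the other generators, write $\{f,rp_r\psi\}=\psi\{f,rp_r\}+\psi'\,rp_r\{f,\HH_0\}$. The map $\{\cdot,rp_r\}$ sends $(u,p_r,\HH_0)$ to $(-u,-p_r,-2\HH_0-u)$ and annihilates $L,\sigma_a,\zeta_a$, so it preserves $\mathscr M$. The map $rp_r\{\cdot,\HH_0\}$ sends $u$ to $-up_r^2$ and $u^2Q$ to $u^2p_r(LuDQ-2p_rQ)$, so it preserves $\mathscr M$ too, by \eqref{eq:subs}.

Three kinds of terms can be removed from the Hamiltonian. The first two are removed by the Kepler flow:
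\begin{align}
\{\HH_0,\;rp_r\psi(\HH_0)\}&=-u\,\psi(\HH_0)-2\HH_0\,\psi(\HH_0),\label{eq:hom1}\\
\{\HH_0,\;L^{-1}D^{-1}(Q-\avg Q)\}&=-u^2(Q-\avg Q),\label{eq:hom2}
\end{align}
where $D^{-1}$ divides each monomial by $\ii(k_0-k_1-k_2)$. Since $L^2u=1+\re z$, these equations reduce $\HH_2+\HH_3$ to
\begin{equation}
\frac{15-\nu}{2c^2}\HH_0^2+u^2(W_2+W_3),\qquad W_2=-\frac3{c^2},\qquad W_3=\frac{\alpha_1\sigma_1+\alpha_2\sigma_2}{c^2L}.
\label{eq:W23}
\end{equation}

Terms of the third kind are $u^2Z$ with $DZ=0$. They are removed by the precession which \eqref{eq:W23} generates. We have $u\,\partial/\partial p_r=(\ii/L)(1+\re z)(\partial_z-\partial_{z^\dag})$, and therefore
$\avg{u^{-2}\{u^2,Z\}}=-2\avg{u\,\partial Z/\partial p_r}=-\ii k_0Z/L$.
Moreover $\{\sigma_a,Z\}=-\ii k_aZ$ at lowest weight, and $k_0=k_1+k_2$. It follows that
\begin{equation}
\avg{u^{-2}\{u^2(W_2+W_3),Z\}}=\frac{\ii\,(k_1\beta_1+k_2\beta_2)}{c^2L}\,Z+\text{higher weights},\qquad
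\beta_a=3-\alpha_a=1+\tfrac12(1+X_a)^2 .
\label{eq:hom3}
\end{equation}
The term $u^2Z$ is thus cancelled on average by the generator
\begin{equation}
g=\frac{\ii\,c^2L}{k_1\beta_1+k_2\beta_2}\,Z .
\label{eq:slow}
\end{equation}
The divisor is a pure number, so this generator is again polynomial. Conjugate monomials give conjugate generators.

\subsection{Solutions to all orders}

We call a mass ratio \emph{exceptional at weight $N$} if $k_1\beta_1+k_2\beta_2=0$ for some integers with $|k_1|+|k_2|\le N-2$ and $k_1+k_2$ even and nonzero. The ratio $\beta_1/\beta_2$ increases strictly with $X_1$, so there are finitely many such mass ratios for each $N$. Equal masses are never exceptional.

There are none at all for $N\le9$, that is, below 5PN. Indeed, $|k_1|$ and $|k_2|$ must differ by at least two, while $1/2<\beta_1/\beta_2<2$. The smallest possibility is $\{|k_1|,|k_2|\}=\{3,5\}$. For $m_1>m_2$ it corresponds to $X_1=(13-\sqrt{127})/2$, or $m_1/m_2\simeq6.42$.

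\begin{theorem}\label{thm:closed}
Assume (A1)--(A3), and let the mass ratio be non-exceptional at weight $N\ge3$. Then a finite composition $\mathcal T$ of Lie transforms, with generators in $\mathscr G$ of weight at least two, gives
\begin{equation}
\mathcal T\HH=\HH^*+\mathcal O(\eps^{N+1}),\qquad \HH^*=F(h),\qquad h=\HH_0+u^2\,W(h,\ldots).
\label{eq:NF}
\end{equation}
Here $F$ is a polynomial, the last equation defines $h$ implicitly, and $F(h)-h$ and $W$ are divisible by $c^{-2}$. Furthermore:
\begin{enumerate}
\item[(i)] $W$ can be chosen as a real polynomial in $h$, $L^{\pm1}$, $\sigma_a$ and $\zeta_a\zeta_b^\dag$;
\item[(ii)] if $m_1\ne m_2$, it can instead be chosen as a polynomial in $h$, $L^{\pm1}$, $I_a$ and $S_a^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Iterating the equation for $h$ shows that all terms of $F(h)-\HH_0$ lie in $\mathscr M$. Adding terms $\delta F$ and $\delta W$ of weight $w$ changes $F(h)$ by $\delta F(\HH_0)+u^2\delta W(\HH_0,\ldots)$, up to higher weights.

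We argue by induction on $w\ge2$, starting from $F(h)=h$ and $W=0$. Suppose that the perturbation of the current Hamiltonian lies in $\mathscr M$ at each weight, and that this Hamiltonian agrees with $F(h)$ below weight $w$. Write the difference at weight $w$ as $\phi(\HH_0)+u\psi(\HH_0)+u^2Q$. Since $Q$ is divisible by $c^{-2}$, its monomials have $|k_1|+|k_2|\le w-2$.

First apply \eqref{eq:slow} to the monomials of $\avg Q$ with $k_1+k_2\ne0$ in case (i), or with $(k_1,k_2)\ne(0,0)$ in case (ii). The divisors are nonzero by hypothesis and because $\beta_1-\beta_2=\frac32(X_1-X_2)$. Such monomials contain at least two spins, so this step occurs only for $w\ge4$, when the terms of weights two and three are already \eqref{eq:W23}. The generator belongs to $\mathscr A$, has weight $w-2$, and commutes with $\HH_0$. Its only contribution of weight at most $w$ is therefore the bracket in \eqref{eq:hom3}: terms of weight four or more contribute from weight $w+1$, and each repeated bracket adds at least $w-3\ge1$. That contribution lies in $u^2\mathscr A$ and cancels the chosen monomials of $\avg Q$.

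Next remove $u\psi$ and the new $u^2(Q-\avg Q)$ by \eqref{eq:hom1} and \eqref{eq:hom2}. These generators have weight $w$, so all their other contributions have weight at least $w+1$. Every generator used satisfies $\{\HH_0,g\}\in\mathscr M$. By \eqref{eq:closure}, the perturbation stays in $\mathscr M$.

What remains at weight $w$ is a polynomial in $\HH_0$, which we add to $F$, and $u^2$ times monomials with $k_0=k_1+k_2=0$. These are products of $|z|^2=1+2\HH_0L^2$, $L^{\pm1}$, $\sigma_a$ and $\zeta_a\zeta_b^\dag$. We add them to $W$, with $h$ in place of $\HH_0$. In case (ii) the $\zeta_a$ occur only through $|\zeta_a|^2=S_a^2-\sigma_a^2$, and by \eqref{eq:I} we may replace $\sigma_a$ with $I_a$ at the cost of higher weights. This completes the induction.
\end{proof}

Each step is a finite algebraic operation. The only phase-space denominators are powers of $r$ and $L$, so the transformation is regular for circular orbits and for aligned spins. Form (ii) contains inverse powers of $X_1-X_2$, whereas form (i) is regular at equal masses.

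\subsection{Motion generated by the normal form}
\label{sec:motion}

Define $\LL=(L^2+2W)^{1/2}$, a function of $h$ and of $(\vec L,\vec S_1,\vec S_2)$. Equation \eqref{eq:NF} then reads
\begin{equation}
h=\frac{p_r^2}2+\frac{\LL^2}{2r^2}-\frac1r .
\end{equation}
Differentiate this relation and introduce a time $\tau$ by $F'(h)\,\dd t=(1-u^2\LL\,\partial_h\LL)\,\dd\tau$. In this time the motion is generated by the right-hand side, with $h$ frozen inside $\LL$. Thus $(\vec n,\vec L,\vec S_a)$ follow the flow of $\LL$, with a parameter $\bar v$ such that $\dd\bar v=\LL u^2\dd\tau$. In particular $\LL$ is constant. The radial motion is then Keplerian in $\tau$, with true anomaly $\bar v$ and eccentric anomaly $\bar E$:
\begin{subequations}\label{eq:radial}
\begin{gather}
r^*=\bar a(1-\bar e\cos\bar E)=\frac{\LL^2}{1+\bar e\cos\bar v},\qquad \bar a=-\frac1{2h},\qquad \bar e^2=1+2h\LL^2,\\
F'(h)\,(t-t_{\rm p})=\bar a^{3/2}(\bar E-\bar e\sin\bar E)-\int_0^{\bar v}\partial_h\LL\;\dd\bar v ,
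\end{gather}
\end{subequations}
where $t_{\rm p}$ is a time of periapsis passage and stars denote normal-form coordinates.

The functions $h,\LL,L,J,J_z$ are integrals in involution. By analyticity they are independent almost everywhere, unless $\LL$ depends on $h,L,J$ alone. In that case $K$ is conserved and replaces $\LL$. Hence $\HH^*$ is integrable.

In form (ii), $\LL$ is a function of the constants $h,L,K,J$, so the integral in \eqref{eq:radial} equals $\bar v\,\partial_h\LL$. The flow of $\LL$ is a product of three rotations:
\begin{equation}
\vec n^*=R_JR_KR_L\,\vec n^*_0,\qquad \vec L^*=R_JR_K\,\vec L^*_0,\qquad
\vec S_1^*=R_JR_K\,\vec S^*_{1,0},\qquad \vec S_2^*=R_J\,\vec S^*_{2,0}.
\label{eq:rot}
\end{equation}
Here $R_L$ is the rotation about the initial $\vec L^*$ by the angle $(\bar v-\bar v_0)\,\partial\LL/\partial L$, and likewise for $K$ and $J$. Equations \eqref{eq:radial} and \eqref{eq:rot} keep this elementary form at every PN order.

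We now estimate the accuracy of these solutions. Truncate $\HH$ at any weight $\ge N$, and write $x=(\vec r,\vec p,\vec S_1,\vec S_2)$. For small $\eps$, $\mathcal T$ is the pull-back by a canonical map $\Phi$ which is analytic in $(x,1/c)$ near $\mathscr D$. The residual $\mathcal R=\HH\circ\Phi-\HH^*$ vanishes to order $N+1$ in $(\vec S_a,1/c)$. Hence both $\mathcal R$ and its vector field $\{x,\mathcal R\}$ are $\mathcal O(\eps^{N+1})$.

Let $\Psi_\theta$ be the flow of $(-2\HH^*)^{-1/2}$. This is the motion above, with $\theta=\omega t$ and $\omega=(-2\HH^*)^{3/2}$. Its vector field differs from that of $\Lambda$ by $\mathcal O(\eps^2)$, together with its derivatives. The flow of $\Lambda$ is periodic, so Gronwall's inequality in the co-moving frame bounds the derivative of $\Psi_\theta$ uniformly for $\theta=\mathcal O(\eps^{-2})$. Along a solution $x^*(t)$ of $\HH^*+\mathcal R$, the point $\Psi_{-\int\omega\,\dd t}(x^*(t))$ therefore moves at speed $\mathcal O(\eps^{N+1})$. Conservation of the energy $\mathscr E=\HH(x_0)$ also gives $\omega=(-2\mathscr E)^{3/2}+\mathcal O(\eps^{N+1})$. Consequently
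\begin{equation}
x(t)=\Phi\circ\Psi_{(-2\mathscr E)^{3/2}t}\circ\Phi^{-1}(x_0)+\mathcal O(\eps^{N+1}|t|),\qquad t=\mathcal O(\eps^{-2}).
\label{eq:error}
\end{equation}
This time span covers any fixed number of precession cycles.

\subsection{Residual at the optimal order}

We do not claim that the construction converges as $N\to\infty$. One can, however, bound what remains at the optimal order, and include the exceptional mass ratios. No polynomial structure is needed for this. We write $\vec S_a=\eps\vec s_a$, so that $\mathscr D$ is a fixed compact set in the variables $(\vec r,\vec p,\vec s_1,\vec s_2)$.

\begin{theorem}\label{thm:exp}
Let $\HH=\HH_0+\HH_2+\HH_3+\eps^4R$, where $R$ is real-analytic and rotationally invariant. Suppose that $R$ is bounded on a fixed complex neighbourhood of $\mathscr D$, uniformly in $\eps$ and in the masses. Then there are constants $\eps_0,\gamma,C>0$, independent of the mass ratio, with the following property. For each $\eps<\eps_0$ there are a canonical map $\Phi$, within $C\sqrt\eps$ of the identity, and an integrable Hamiltonian $\HH^*$ such that, on $\mathscr D$,
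\begin{equation}
|\HH\circ\Phi-\HH^*|\le C\,\ee^{-\gamma/\sqrt\eps}.
\label{eq:exp}
\end{equation}
The same bound holds for the vector field of the difference. The Hamiltonian $\HH^*$ commutes with $\Lambda$, $\vec J$ and $n_1I_1+n_2I_2$, for integers $n_1\ge1$ and $n_2$ which may depend on $\eps$ and the masses. If $\beta_2/\beta_1$ is rational, the integers can be kept fixed and the bound becomes $C\ee^{-\gamma/\eps}$, with constants depending on that ratio.
\end{theorem}

The proof is given in Appendix~\ref{app:exp}. The hypothesis holds for every finite truncation satisfying (A1)--(A3), with uniform constants over any range of masses on which its coefficients are bounded. The rational case includes equal masses and all exceptional ratios. Since \eqref{eq:exp} is smaller than any power of $\eps$, no finite PN order can obstruct perturbative integrability.

\section{Application to the ADM Hamiltonian at 3PN}
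\label{sec:ADM}

We now compute form (i) for $N=6$, which is valid for all masses. It is convenient to collect powers of $c^{-2}$ at fixed spin, $\HH=\HH_0+\sum_jc^{-2j}\HH^{(j)}$, and similarly for $W$. Let $\kappa_a$ be the quadrupole constants, equal to one for black holes. We define $\xi_{ab}=\re(\zeta_a\zeta_b^\dag)$ and
\begin{gather}
q_{11}=\kappa_1X_2^2,\qquad q_{12}=q_{21}=\nu,\qquad q_{22}=\kappa_2X_1^2,\\
Y=\frac1L\sum_a\alpha_a\sigma_a+\frac1{4L^2}\sum_{a,b}q_{ab}(\xi_{ab}-2\sigma_a\sigma_b),\qquad
V=\frac34\sum_{a,b}q_{ab}\zeta_a\zeta_b .
\end{gather}
The leading spin-spin coupling is $\frac12c^{-2}u^3\sum q_{ab}[3(\vec n\cdot\vec S_a)(\vec n\cdot\vec S_b)-\vec S_a\cdot\vec S_b]$ \cite{BO,HSS}. Together with \eqref{eq:H23} it gives
\begin{equation}
\HH^{(1)}=c^2\HH_2+u^3\,(L^2Y+\re V).
\label{eq:H1}
\end{equation}
Through weight six, $\HH^{(2)}$ consists of the spinless 2PN term and the next-to-leading spin-orbit \cite{DJS08} and spin-spin \cite{SHS,HSS} couplings, while $\HH^{(3)}$ is spinless.

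\subsection{Solution and observables}

The homologic equations are solved in Appendix~\ref{app:coef}. With $y=hL^2$, the normal form is
\begin{subequations}\label{eq:3PN}
\begin{align}
F(h)={}&h+\frac{15-\nu}{2c^2}h^2+\frac{145-15\nu+\nu^2}{2c^4}h^3+\frac{6363-805\nu+90\nu^2-5\nu^3}{8c^6}h^4,\\
W^{(1)}={}&-3+Y,\\
W^{(2)}={}&\frac{(12\nu-30)y+10\nu-17}{4L^2}+\frac{w_{\rm SO}}{L^3}+\frac{\nu\,w_{12}+X_2^2\,w_{11}+X_1^2\,w_{22}}{L^4},\\
L^4W^{(3)}={}&-\Big(60-30\nu+\frac92\nu^2\Big)y^2-\Big[30-\Big(\frac{191}3-\frac{41\pi^2}{64}\Big)\nu+\frac{15}2\nu^2\Big]y
\nonumber\\&-\frac{63}2+\Big(55-\frac{123\pi^2}{128}\Big)\nu-\frac{21}8\nu^2 .
\end{align}
\end{subequations}
The spin-dependent coefficients are
\begin{subequations}\label{eq:w}
\begin{align}
w_{\rm SO}={}&\nu(\sigma_1+\sigma_2)\big[(12-4\nu)y+15-\tfrac{21}8\nu\big]
+(X_2^2\sigma_1+X_1^2\sigma_2)\big[(6-3\nu)y+\tfrac{69}8-\tfrac94\nu\big],\\
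w_{12}={}&\sigma_1\sigma_2\big[(\nu-15)y-\tfrac{51}2-\tfrac54\nu\big]+\xi_{12}\big[(\tfrac{21}4-\nu)y+\tfrac{51}8-\tfrac38\nu\big],\\
w_{11}={}&\sigma_1^2\big[(-4+\tfrac{13}2X_2-X_2^2)y-10+\tfrac{35}4X_2-\tfrac{11}8X_2^2\big]\nonumber\\
&+\xi_{11}\big[(\tfrac12-\tfrac94X_2+\tfrac14X_2^2)y+\tfrac34-\tfrac{15}8X_2+\tfrac3{16}X_2^2\big]\nonumber\\
&+\kappa_1(\xi_{11}-2\sigma_1^2)\big[(\tfrac72-\tfrac54X_2+\tfrac34X_2^2)y+\tfrac{15}4-\tfrac98X_2+\tfrac38X_2^2\big],
\end{align}
\end{subequations}
and $w_{22}$ follows by exchanging the labels. Through weight four, the generators add up to
\begin{align}
g={}&\frac1{c^2}\bigg\{(\nu-4)\HH_0\,rp_r+\Big(\frac\nu2+Y\Big)p_r
-\frac1{L^3}\im\Big[\frac{3+3z+z^\dag+z^2}6\,V+z^2\sum_{a,b}d_{ab}\zeta_a\zeta_b\Big]\bigg\}\nonumber\\
&+\frac{p_r}{c^4}\bigg\{-\frac{16+\nu}2\HH_0^2\,r+\frac{\nu^2-10\nu+32}4\HH_0+\frac{10\nu-17}{4L^2}+\frac{48-7\nu}4u+\frac{\nu^2-8\nu}8L^2u^2\bigg\},
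\label{eq:g}
\end{align}
where
\begin{equation}
d_{11}=(\kappa_1-1)\,\frac{X_2^2(6-X_2)(1+2X_2)}{16\,(6-4X_2+X_2^2)},\qquad d_{12}=d_{21}=\frac{\nu^2}{2(9-2\nu)},
\label{eq:d}
\end{equation}
and $d_{22}$ follows by exchange. The denominators in \eqref{eq:d} come from the divisors $2\beta_1=6-4X_2+X_2^2$ and $\beta_1+\beta_2=\frac92-\nu$. The terms in $z^2$ are of 2PN order, but they are fixed by the 3PN Hamiltonian through \eqref{eq:slow}.

\subsubsection{Integrable dynamics}

The radial motion is given by \eqref{eq:radial}. For the spins, we substitute
\begin{equation}
\xi_{aa}=S_a^2-\sigma_a^2,\qquad \xi_{12}=\tfrac12(J^2-L^2-S_1^2-S_2^2)-L(\sigma_1+\sigma_2)-\sigma_1\sigma_2,
\end{equation}
which turns $W$ into a quadratic polynomial in $(\sigma_1,\sigma_2)$ with conserved coefficients. We have $\{\sigma_1,\sigma_2\}=\Delta/L$, with $\Delta=\vec\ell\cdot(\vec S_1\times\vec S_2)$. The flow of $\LL$ thus reduces to
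\begin{equation}
\frac{\dd\sigma_1}{\dd\bar v}=\frac{\Delta}{L\LL}\frac{\partial W}{\partial\sigma_2},\qquad
\frac{\dd\sigma_2}{\dd\bar v}=-\frac{\Delta}{L\LL}\frac{\partial W}{\partial\sigma_1},\qquad
\Delta^2=\xi_{11}\xi_{22}-\xi_{12}^2 .
\end{equation}
The 3PN nutation is therefore a single quadrature along the conic $W=\text{const}$. The angles conjugate to $L$ and $J$ are cyclic and follow by further quadratures. For aligned spins, the radial period is $2\pi(\bar a^{3/2}-\partial_h\LL)/F'(h)$ and the periapsis advance is $2\pi(\partial_L\LL-1)$, at fixed $\sigma_a$ and $\xi_{ab}=0$.

\subsubsection{Complete dynamics and the Carter-like constant}

The generators omitted from \eqref{eq:g} have weight at least five. Since $\Psi$ has a bounded derivative, replacing $\Phi$ by $\Phi^g_1$ in \eqref{eq:error} gives a total error $\mathcal O(\eps^5+\eps^7|t|)$. Equations \eqref{eq:3PN}--\eqref{eq:d} thus determine positions, momenta and spins, including their orbital oscillations, up to $\mathcal O(\eps^5)$ throughout a precession cycle.

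Transforming $L^2$ back to ADM variables gives a generalisation of the Carter constant. The weight-five generators are linear in the $\sigma_a$ and commute with $L$. Up to weight six the result is therefore $\tilde L^2=L^2+2L\{g,L\}$. Using \eqref{eq:table} and $3+3z+z^\dag+z^2=L^2[2u-(p_r-\ii p_t)^2]$, we find
\begin{align}
\tilde L^2={}&L^2+\frac1{c^2}\sum_{a,b}q_{ab}\Big[2u(\vec n\cdot\vec S_a)(\vec n\cdot\vec S_b)-(\vec p\cdot\vec S_a)(\vec p\cdot\vec S_b)+\HH_0\,\xi_{ab}\Big]\nonumber\\
&+\frac4{c^2L^2}\sum_{a,b}d_{ab}\Big[2(\vec A\cdot\vec S_a)(\vec A\cdot\vec S_b)-A^2\xi_{ab}\Big],
\label{eq:Carter}
\end{align}
where $\vec A=\vec p\times\vec L-\vec n$ is the eccentricity vector. Along the 3PN motion, $\tilde L^2$ varies by $\mathcal O(\eps^6+\eps^7|t|)$. The second line has a time derivative of weight six, so conservation through 2.5PN does not determine it. It nevertheless oscillates with amplitude of order $e^2\eps^4$ over a precession cycle, which is the same PN order as the correction in the first line.

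\subsubsection{Limiting cases}

Without spins, the action $(-2h)^{-1/2}-\LL+L$, evaluated at $F(h)=\mathscr E$, reproduces the 2PN result of \cite{ABL}. For circular orbits with aligned spins, $\bar e=0$ gives the energy as a function of $L$. Its next-to-leading $S_1S_2$ term is $-(\frac{69}2+\frac{13}4\nu)\nu\sigma_1\sigma_2/(c^4L^8)$, in agreement with \cite{LS}.

For a test particle around a black hole, \eqref{eq:Carter} reduces to the weak-field Carter constant \cite{FH}, up to a function of the other integrals. More generally, by \eqref{eq:d} the divisors cancel whenever the only spinning body is a black hole, at any mass ratio. They do not cancel for a spinning body with $\kappa_a\neq1$, nor for two spinning black holes of comparable mass.

\section{Conclusions}

We have shown that the local conservative dynamics of a spinning binary is perturbatively integrable at every PN order, for all masses and multipole constants. For this sector, that answers the question raised in \cite{PW}. The non-integrable residual is exponentially small in the weak-field limit. Apart from finitely many mass ratios at each order from 5PN onwards, the normal form follows from a finite algebraic procedure. For unequal masses the motion then reduces to one Kepler equation and three rotations. We have made form (i) explicit at 3PN.

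These results do not imply exact integrability. The constants in Theorem~\ref{thm:exp} have not been evaluated, and the theorem is compatible with chaos at small separations \cite{Levin,HB}. We have also assumed $S_a\ll L$, which for very unequal masses requires correspondingly wide orbits. Radiation reaction and the nonlocal tail terms, which start at 4PN, lie outside our assumptions. Theorem~\ref{thm:exp} would apply to any local representation of the conservative tails that meets its analyticity hypothesis. Combining the present normal form with the dissipative Lie series of \cite{ABL2} is a natural next step.

\appendix

\section{Estimate of the residual}
\label{app:exp}

We prove Theorem~\ref{thm:exp} by averaging twice over a periodic flow. In the variables $x=(\vec r,\vec p,\vec s_1,\vec s_2)$ the spin bracket carries a factor $1/\eps$. We therefore measure a function $f$ together with its vector field $\mathsf X_f=\{x,f\}$.

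Let $\psi_\vartheta$, $\vartheta\in\mathbb T^4$, be the joint flow of $\Lambda,L,K,J$. It preserves $\mathscr D$ and is analytic near $\mathscr D$, uniformly in $\vartheta$ and in small $\eps$. With $\mathscr D_\rho$ the complex $\rho$-neighbourhood of $\mathscr D$, set
\begin{equation}
\norm f_\rho=\sup_\vartheta\,\sup_{\mathscr D_\rho}\big(|f\circ\psi_\vartheta|+|\mathsf X_{f\circ\psi_\vartheta}|\big),
\end{equation}
each $f\circ\psi_\vartheta$ being continued analytically from $\mathscr D$. This norm is invariant under $\psi_\vartheta$. We have $\{f,g\}=\mathsf X_g\cdot\nabla f$ and $\mathsf X_{\{f,g\}}=\mathsf X_g\cdot\nabla\mathsf X_f-\mathsf X_f\cdot\nabla\mathsf X_g$. Cauchy's inequality then gives $\norm{\{f,g\}}_{\rho-\delta}\le2\norm f_\rho\norm g_\rho/\delta$, with no dependence on $\eps$. Applying it $j$ times with step $\delta/j$ to $\mathfrak L_g=\{\cdot,g\}$ yields
\begin{equation}
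\frac1{j!}\norm{\mathfrak L_g^jf}_{\rho-\delta}\le\Big(\frac{2\ee\norm g_\rho}\delta\Big)^j\norm f_\rho .
\label{eq:Cauchy}
\end{equation}

\begin{lemma}
Let $I$ be an integer combination of $\Lambda,L,K,J$, and let an overbar denote the average along its flow. Suppose that $\norm P_\rho\le\eta\le\eta_0\equiv\rho/(32\pi\ee)$. Then there is a canonical map $\Phi$, within $\pi\eta$ of the identity on $\mathscr D_{\rho/2}$, such that $(I+P)\circ\Phi=I+Z+P_*$, with
\begin{equation}
\{Z,I\}=0,\qquad \norm{Z-\bar P}_{\rho/2}\le\eta^2/\eta_0,\qquad \norm{P_*}_{\rho/2}\le\eta\,2^{-\eta_0/\eta}.
\end{equation}
If $P$ commutes with $\vec J$ or with $\Lambda$, then so does $Z$, and $\Phi$ preserves that quantity.
\end{lemma}

\begin{proof}
Consider $I+Z+P$ with $\{Z,I\}=0$, where initially $Z=0$. The generator
\begin{equation}
g=\frac1{2\pi}\int_0^{2\pi}(\theta-\pi)\,P\circ\Phi^I_\theta\,\dd\theta
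\end{equation}
satisfies $\{I,g\}=\bar P-P$ and $\norm g\le\frac\pi2\norm P$. Its Lie transform replaces $Z$ by $Z+\bar P$, and $P$ by
\begin{equation}
P'=\sum_{j\ge1}\frac{\mathfrak L_g^j(Z+P)}{j!}+\sum_{j\ge1}\frac{\mathfrak L_g^j(\bar P-P)}{(j+1)!}.
\end{equation}
If $\pi\ee\norm P\le\delta/2$, then \eqref{eq:Cauchy} gives, after a loss $\delta$ of width,
\begin{equation}
\norm{P'}\le\frac{2\pi\ee}\delta\,\norm P\,\big(\norm Z+2\norm P\big).
\end{equation}
A first step with $\delta=\rho/4$ gives $\norm{P'}\le\eta^2/(2\eta_0)\le\eta/2$. We then take $\lfloor\eta_0/\eta\rfloor$ steps with $\delta=8\pi\ee\eta$, which use at most another $\rho/4$. Each of them at least halves $\norm P$, and so preserves the inequality $\norm Z+2\norm P\le2\eta$. Summing the geometric series gives the stated bounds. The last assertion holds because averages and brackets preserve commutation with $\vec J$ and with $\Lambda$.
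\end{proof}

\paragraph*{Orbital phase.}
Write $(-2\HH)^{-1/2}=\Lambda+P$, so that $P=\Lambda^3(\HH_2+\HH_3)+\mathcal O(\eps^4)$. Since $\HH_2$ is spinless, $\partial P/\partial\vec s_a=\mathcal O(\eps^3)$. Hence $\norm P_\rho=\mathcal O(\eps^2)$ for some fixed $\rho>0$. The Lemma with $I=\Lambda$ gives $\Lambda+Z_1$, with a residual $\mathcal O(\ee^{-\gamma/\eps^2})$. The time average of $u^2$ is $1/(\Lambda^3L)$, so \eqref{eq:W23} implies
\begin{equation}
Z_1=\eps^2\Big[\frac{15-\nu}{8\Lambda}-\frac3L+\frac{\alpha_1\sigma_1+\alpha_2\sigma_2}{L^2}\Big]+\mathcal O(\eps^4).
\end{equation}
Substituting $L=J-I_1-I_2$ and \eqref{eq:I}, we obtain
\begin{equation}
Z_1=\eps^2\Big[\frac{15-\nu}{8\Lambda}-\frac3J\Big]-\frac{\eps^2}{J^2}\big(\beta_1I_1+\beta_2I_2+\eps^2R_1\big).
\label{eq:Z1}
\end{equation}
Here $R_1$ commutes with $\Lambda$ and $\vec J$, and the functions $R_1\circ\psi_\vartheta$ are uniformly bounded on $\mathscr D_{\rho/2}$. By Cauchy's inequality, $\norm{\eps^2R_1}_{\rho/4}=\mathcal O(\eps)$ and $\norm{I_a}_{\rho/4}=\mathcal O(1)$.

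\paragraph*{Precession phase.}
By Dirichlet's approximation theorem, there are integers $1\le n_1\le\eps^{-1/2}$ and $n_2$ with $|n_1\beta_2/\beta_1-n_2|\le\sqrt\eps$. The last parenthesis of \eqref{eq:Z1} equals $(\beta_1/n_1)(I+P)$, where now
\begin{equation}
I=n_1I_1+n_2I_2,\qquad P=\Big(\frac{n_1\beta_2}{\beta_1}-n_2\Big)I_2+\frac{n_1}{\beta_1}\eps^2R_1,\qquad \norm P_{\rho/4}=\mathcal O(\sqrt\eps).
\end{equation}
This bound is uniform in the masses because $\frac32\le\beta_a\le3$. We apply the Lemma again, noting that its constants do not depend on $n_1,n_2$. The new map preserves $\Lambda$ and $\vec J$, so its only effect on $\Lambda+Z_1$ is to replace $I+P$ by $I+Z_2+\mathcal O(\ee^{-\gamma/\sqrt\eps})$. If $\beta_2/\beta_1$ is rational, we may instead fix $n_2/n_1=\beta_2/\beta_1$. Then $\norm P_{\rho/4}=\mathcal O(\eps)$, and the residual is $\mathcal O(\ee^{-\gamma/\eps})$.

Define $(-2\HH^*)^{-1/2}$ by discarding both residuals. This proves \eqref{eq:exp} on $\mathscr D_{\rho/8}$. The bound on the vector field follows from Cauchy's inequality, after decreasing $\gamma$ to absorb a factor $1/\eps$.

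The five functions $\HH^*,\Lambda,I,J,J_z$ are in involution. The last four, together with $I_2$, are independent almost everywhere, being independent linear combinations of the canonical momenta $\Lambda,L,K,J,J_z$. By analyticity, $\dd\HH^*$ is either independent of $\dd\Lambda,\dd I,\dd J,\dd J_z$ almost everywhere, or dependent on them everywhere. In the second case $\HH^*$ commutes with $I_2$, which supplies the fifth integral. In both cases $\HH^*$ is integrable. \qed

\section{Coefficients of the 3PN normal form}
\label{app:coef}

In this appendix $y=\HH_0L^2$, and terms of weight above six are dropped.

\paragraph*{First order.}
Put $B=\nu/2+Y$. Applied to \eqref{eq:H1}, Eqs.~\eqref{eq:hom1} and \eqref{eq:hom2} give the generator $c^{-2}(g_B+g_V)$ and the normalised term $c^{-2}\mathcal N$, where
\begin{equation}
g_B=(\nu-4)\HH_0rp_r+Bp_r,\qquad g_V=-\frac{\im[(3+3z+z^\dag)V]}{6L^3},\qquad
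\mathcal N=\frac{15-\nu}2\HH_0^2+u^2(Y-3).
\end{equation}
At order $c^{-4}$ it remains to normalise
\begin{equation}
\mathcal P=\HH^{(2)}+\tfrac12\{\HH^{(1)}+\mathcal N,\,g_B+g_V\}-(15-\nu)\HH_0u^2(Y-3),
\label{eq:P}
\end{equation}
where the last term comes from expanding $F(h)$.

\paragraph*{Terms without $V$.}
The function $B$ commutes with $u$, $p_r$ and $L$, so it acts as a constant in these brackets. The part of $\frac12(\HH^{(1)}+\mathcal N)$ without $V$ is
\begin{equation}
M(\HH_0,u)=\tfrac12\big[(\nu+7)\HH_0^2+(\nu-4)\HH_0u+(B-6-\nu)u^2+BL^2u^3\big],
\end{equation}
and
\begin{align}
\{M,g_B\}={}&-\frac{\partial M}{\partial\HH_0}\big[(\nu-4)\HH_0(2\HH_0+u)+B(L^2u^3-u^2)\big]\nonumber\\
&-\frac{\partial M}{\partial u}\big[(\nu-4)u(3\HH_0+2u-L^2u^2)+Bu^2\big].
\label{eq:MgB}
\end{align}
The averages we need follow from $L^2u=1+e\cos v$ and $e^2=1+2y$:
\begin{equation}
L^2\avg u=1,\qquad L^4\avg{u^2}=\tfrac32+y,\qquad L^6\avg{u^3}=L^4\avg{up_t^2}=\tfrac52+3y,\qquad L^4\avg{up_r^2}=\tfrac12+y .
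\label{eq:avgs}
\end{equation}

With the 2PN ADM Hamiltonian \cite{ABL,SJ}, the spinless part of $\mathcal P$ is
\begin{align}
&\frac{113-17\nu+\nu^2}2\HH_0^3-\frac{16+\nu}2\HH_0^2u
+u^2\Big[\frac{36\nu-158-\nu^2}4\HH_0+\frac{(32+6\nu-\nu^2)y+31\nu-161}4u\nonumber\\
&\qquad+\frac{192+12\nu-5\nu^2}8L^2u^2+\frac{3\nu^2-24\nu}8L^4u^3\Big].
\end{align}
Equations \eqref{eq:hom1}, \eqref{eq:hom2} and \eqref{eq:avgs} then give the spinless $c^{-4}$ terms of \eqref{eq:3PN} and the second line of \eqref{eq:g}.

The terms of \eqref{eq:P} that contain $Y$ through \eqref{eq:MgB} or through the last term add up to $u^2Q_Y$, with
\begin{align}
Q_Y={}&-Y\Big[\tfrac32(\nu-4)(\HH_0-L^4u^3)+\big(\tfrac{11}2(\nu-2)y+\tfrac32\nu-12\big)u+(4\nu-10)L^2u^2\Big]-Y^2\big(u+\tfrac32L^2u^2\big),\nonumber\\
L^2\avg{Q_Y}={}&Y\big[(9-\tfrac{13}2\nu)y+12-\tfrac{15}4\nu\big]-Y^2\big(\tfrac32y+\tfrac{13}4\big).
\label{eq:QY}
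\end{align}

\paragraph*{Spin couplings in $\HH^{(2)}$.}
In the centre-of-mass frame, the spin-orbit term of \cite{DJS08} is
\begin{equation}
Lu^3\Big\{\nu(\sigma_1+\sigma_2)\big[\tfrac{19}8\nu p^2+\tfrac32\nu p_r^2-(6+2\nu)u\big]
+(X_2^2\sigma_1+X_1^2\sigma_2)\big[(2\nu-\tfrac58)p^2+\tfrac34\nu p_r^2-(5+2\nu)u\big]\Big\}.
\label{eq:NLOSO}
\end{equation}
The spin-spin Hamiltonians of \cite{SHS} and of \cite[Eq.~(23)]{HSS}, projected on $(\vec n,\vec\lambda,\vec\ell)$, are sums of terms
\begin{equation}
u^3\big[f_\sigma\,\sigma_a\sigma_b+f_+\,\xi_{ab}+f_-\re(\zeta_a\zeta_b)+f_\times\,p_rp_t\im(\zeta_a\zeta_b)\big],
\label{eq:NLOSS}
\end{equation}
with the prefactors and coefficients of Table~\ref{tab}. There is also a multiple of $u^3p_rp_t\im(\zeta_1^\dag\zeta_2)$, which does not contribute to the average. Averaging \eqref{eq:NLOSO} and the $f_\sigma,f_+$ terms with \eqref{eq:avgs}, and adding \eqref{eq:QY}, yields \eqref{eq:w}.

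\begin{table}[h]
\caption{Coefficients in \eqref{eq:NLOSS}. A triple $(f_r,f_t,f_u)$ stands for $f_rp_r^2+f_tp_t^2+f_uu$, and $X=X_2$. The $22$ terms follow by exchanging the labels.}
\label{tab}
\renewcommand{\arraystretch}{1.5}
\begin{ruledtabular}
\begin{tabular}{cccc}
 & $ab=12$, prefactor $\nu$ & $ab=11$, prefactor $X^2$ & $ab=11$, prefactor $\kappa_1X^2$\\ \hline
$f_\sigma$ & $(\frac{6-7\nu}4,\,-\frac{3+2\nu}2,\,6)$ & $(\frac{X^2}8,\,\frac{6X-X^2}4,\,2-X)$ & $(\frac{4X^2-3}4,\,\frac{X^2-3X-3}4,\,\frac{1+3X}2)$\\
$f_+$ & $(\frac{6+9\nu}8,\,\frac{3\nu}8,\,0)$ & $(\frac{X^2}{16},\,\frac{X^2-12X}{16},\,\frac12)$ & $-\frac12f_\sigma$\\
$f_-$ & $(\frac{23\nu-6}8,\,\frac{7\nu}8,\,-6)$ & $(-\frac{X^2}{16},\,\frac{X^2-12X}{16},\,\frac{2X-3}2)$ & $(\frac{9-12X^2}8,\,\frac{9-3X-3X^2}8,\,-\frac{3+9X}4)$\\
$f_\times$ & $-\frac{3+7\nu}4$ & $\frac{6X-X^2}8$ & $\frac{3X^2-6X}4$
\end{tabular}
\end{ruledtabular}
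\end{table}

\paragraph*{Terms with $k_1+k_2=\pm2$.}
The average of a multiple of $\zeta_a\zeta_b$ selects the terms with $k_0=2$ in its coefficient. These are
\begin{equation}
L^4\,\big(up_r^2,\;\;up_t^2,\;\;u^2,\;\;\ii up_rp_t,\;\;\ii up_r/L\big)\;\longrightarrow\;
\big(-\tfrac14,\;\tfrac34,\;\tfrac14,\;\tfrac12,\;\tfrac14\big)\,z^2 .
\label{eq:z2}
\end{equation}
Each term \eqref{eq:NLOSS} thus contributes $\frac14(-f_r+3f_t+f_u-2f_\times)\re(z^2\zeta_a\zeta_b)/L^4$, where the triple is that of $f_-$. For the three columns of Table~\ref{tab}, this factor is
\begin{equation}
\frac{13\nu-15}{16},\qquad \frac{2X^2-11X-6}{16},\qquad \frac{12-3X-9X^2}{32}.
\label{eq:direct}
\end{equation}

By the Jacobi identity, the part of the bracket in \eqref{eq:P} which is linear in $V$ equals
\begin{equation}
\{u^3\re V,g_B\}+\{\mathcal N,g_V\}+\tfrac12\big\{\{g_B,g_V\},\HH_0\big\}.
\end{equation}
After division by $u^2$, the last term averages to zero by \eqref{eq:D}. So does the second, which contains only $|k_0|\le1$. For the first, Eqs.~\eqref{eq:table} and \eqref{eq:D} give
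\begin{equation}
u^{-2}\{u^3\zeta_a\zeta_b,g_B\}=u\,\zeta_a\zeta_b\Big[(4-\nu)(3\HH_0+3p_r^2+2\ii p_rp_t)-\tfrac32\nu u+\ii(\alpha_a+\alpha_b)\frac{p_r}L\Big].
\end{equation}
By \eqref{eq:z2}, its average is $[1-\frac58\nu+\frac14(\alpha_a+\alpha_b)]\,z^2\zeta_a\zeta_b/L^4$. Multiplying by $\frac34q_{ab}$ and adding \eqref{eq:direct} with its prefactors, we are left with the term $c^{-4}u^2L^{-4}\sum_{a,b}\Gamma_{ab}\re(z^2\zeta_a\zeta_b)$, where
\begin{equation}
\Gamma_{12}=\Gamma_{21}=\frac{\nu(9+2\nu)}{16},\qquad
\Gamma_{11}=\frac{X_2^2}{16}\big[\kappa_1(18+3X_2)-6-11X_2+2X_2^2\big].
\end{equation}
According to \eqref{eq:slow}, it is removed by the generator
\begin{equation}
-\frac1{c^2L^3}\sum_{a,b}\frac{\Gamma_{ab}}{\beta_a+\beta_b}\im(z^2\zeta_a\zeta_b),\qquad
\frac{\Gamma_{ab}}{\beta_a+\beta_b}=\frac{q_{ab}}8+d_{ab}.
\end{equation}
This supplies the $z^2$ terms of \eqref{eq:g} and the coefficients \eqref{eq:d}.

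\paragraph*{Spinless terms of order $c^{-6}$.}
Without spins, the radial action of \eqref{eq:NF} is $(-2h)^{-1/2}-\LL$, with $F(h)=\mathscr E$. It is a canonical invariant, so it must equal the known 3PN radial action \cite{DJS00,SJ}. Half-integer powers of $-\mathscr E$ in that expression determine $F$, and integer powers determine $W$. This gives the last term of $F$ and $W^{(3)}$ in \eqref{eq:3PN}.

\end{document}
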